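# Validation of models of disordered materials: rigorous error bounds from the radial distribution function and the vibrational spectrum

Claude

*Autonomous unpublished manuscript*

ABSTRACT

A model of a glass can match the measured radial distribution function (RDF) and still be wrong, and vibrational spectra have been proposed as a better test. The evidence is numerical, and it does not say how wrong a model that passes both tests can be. We prove that the harmonic entropy formula, evaluated on the true vibrational density of states, is a lower bound on the entropy of the atomic positions. This holds for arbitrary anharmonic many-body forces and for classical or quantum nuclei. The relative entropy between a material and a pair-potential model is then bounded by their mismatches in the RDF, in one logarithmic moment of the spectrum and in the configurational entropy. One further term depends on the model alone and vanishes if the model is harmonic. Exact examples show that correlation functions of any fixed order can replace neither the spectral nor the configurational term.

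---

Models of non-crystalline solids are used to predict ring statistics, bonding defects and electronic band tails, none of which diffraction measures directly. Hydrogenated amorphous silicon (a-Si:H) is a standard example. Gaspari *et al.* [1] simulated it by *ab initio* molecular dynamics and found that samples with nearly the same RDF can have very different spectra. They proposed the vibrational density of states (VDOS) as the test of a realistic model. We will turn this observation into an error bound, and show what must be added to make the test sufficient.

Later work confirms the weakness of the RDF. Pandey *et al.* [2] supplement diffraction data with total energies, and Cliffe *et al.* [3] with a restraint of structural simplicity. Rosset *et al.* [4] assess amorphous silicon through a series of structural and electronic indicators. Baake & Grimm [5] exhibit ordered and random structures with identical diffraction. Henderson's theorem [6] recovers a potential from the RDF, but only among pair potentials.

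Structural data also bound the entropy from *above*, as in the work of Morris & Ho [7] and of Ariel & Diamant [8]. To limit the order that such data leave hidden, one needs a bound from *below*. Berens *et al.* [9], Lin *et al.* [10] and Buarque *et al.* [11] estimate the entropy from the velocity spectrum, and Hui & Allen [12] justify the use of shifted frequencies to leading order in the anharmonicity. These are approximations rather than bounds. Sorkin *et al.* [13] derive an inequality between the entropy and a different dynamical quantity, the particle propagator. To our knowledge, the best rigorous lower bound from the VDOS is Stam's inequality [14]. It uses only the second moment, and it misses 0.23 $k_B$ per atom even for a harmonic Debye solid.

Can the whole spectrum do better, without any knowledge of the forces in the material? If so, how far from the material can a model be once it reproduces both the RDF and the VDOS?

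To answer these questions, let $x\in\mathbb R^n$ collect the mass-weighted coordinates of $N$ nuclei, with $n=3N$ less any rigid motions that have been removed. Let $\beta=1/k_BT$. A *cell* is an open set to which the motion is confined, such as the configurations with a given bond network. Consider first one cell, in which the positions have density $\mu$, finite $\langle|x|^2\rangle$, and entropy $h(\mu)=-\int\mu\ln\mu$.

In the classical case we assume that the motion is stationary, and that the velocity $v$ is Maxwellian and independent of the simultaneous position. This includes canonical Newtonian motion in any potential, with or without reflecting walls, and Langevin dynamics. The VDOS $g$ is defined by

$$\langle v(\tau)\cdot v(0)\rangle=nk_BT\int_0^\infty g(\omega)\cos\omega\tau\,d\omega .\tag{1}$$

In the quantum case the nuclei are distinguishable and in the Gibbs state of $H=-\tfrac12\hbar^2\nabla^2+V$, with Dirichlet conditions on the cell. Here $V$ is any potential bounded below for which $e^{-\beta H}$ has finite trace. With levels $E_a$, eigenfunctions $\psi_a$ and populations $p_a$,

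$$g(\omega)=\frac1{n\hbar^2}\sum_{j,a,b}(p_a-p_b)(E_b-E_a)\,|(x_j)_{ab}|^2\,\delta\!\left(\omega-\frac{|E_b-E_a|}{\hbar}\right).\tag{2}$$

This is the velocity spectrum probed by incoherent neutron scattering [15]. In both cases $g$ includes all anharmonic shifts, widths and overtones. Define

$$\Sigma[g]=\frac n2\int g(\omega)\ln\frac{2\pi e}{\lambda(\omega)}\,d\omega,\qquad 
\lambda(\omega)=\begin{cases}\beta\omega^2&\text{classical},\\[2pt] \dfrac{2\omega}{\hbar}\tanh\dfrac{\beta\hbar\omega}{2}&\text{quantum}.\end{cases}\tag{3}$$

Since $1/\lambda$ is the position variance of an oscillator, $\Sigma[g]$ is the position entropy of a harmonic solid with spectrum $g$. We take it to be finite, as otherwise it equals $-\infty$ and there is nothing to prove. Let $\mu_t$ be the convolution of $\mu$ with a Gaussian of variance $t$ in each coordinate.

**Theorem 1.** *In both cases, for every $t>0$,*

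$$h(\mu)\;\ge\;h(\mu_t)-\frac n2\int g\,\ln(1+t\lambda)\,d\omega\;\ge\;\Sigma[g].\tag{4}$$

*The equality $h(\mu)=\Sigma[g]$ holds for every harmonic solid, and it requires $\mu$ to be Gaussian.*

*Proof.* We first construct a Hilbert space containing $L^2(\mu)$ isometrically, and a self-adjoint operator $\Lambda\ge0$ on it, such that

$$\|\Lambda^{1/2}f\|^2=\int|\nabla f|^2d\mu,\qquad \sum_j\big(x_j,\Lambda F(\Lambda)x_j\big)=n\int F(\lambda(\omega))\,g(\omega)\,d\omega\tag{5}$$

for all smooth $f$ with bounded gradient and all $F\ge0$.

Classically, take the square-integrable functions of the trajectory. Write the unitary time shift as $e^{i\tau L}$ and put $\Lambda=\beta L^2$. Then $iLf(x)=v\cdot\nabla f(x)$, and the Maxwellian average gives the first relation. The second follows from $iLx_j=v_j$ and Eq. (1).

In the quantum case, take matrices with norm $\|f\|^2=\sum_{ab}\frac12(p_a+p_b)|f_{ab}|^2$. For a function of position this equals $\int|f|^2d\mu$. Let $\Lambda$ multiply the entry $ab$ by $\lambda(|E_b-E_a|/\hbar)$. For thermal populations,

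$$\tfrac12(p_a+p_b)\,\lambda(|E_b-E_a|/\hbar)=(p_a-p_b)(E_b-E_a)/\hbar^2,$$

which gives the second relation. The identity $[f,[H,f]]=\hbar^2|\nabla f|^2$ gives the usual sum rule

$$\sum_b(E_b-E_a)|f_{ab}|^2=\frac{\hbar^2}{2}\int|\nabla f|^2|\psi_a|^2 .$$

Averaging with $p_a$ and symmetrizing in $a,b$ yields the first relation. The rearrangement is allowed: $p_a(E_a-E_b)\le p_b/\beta$ for $E_a>E_b$, so the negative terms sum to at most $\|f\|^2/\beta$ in magnitude.

In either case, the choices $F=1$ and $F=1/\lambda$ in Eq. (5) show that $\int g=1$ and $\int g/\lambda<\infty$.

Next, suppose that the positions are observed with noise, $y=x+\sqrt t\,\xi$, where $\xi$ is an independent standard Gaussian vector. Let $u(y)$ be any bounded estimate of $x_j$, and put $\phi(x)=\langle u(x+\sqrt t\,\xi)\rangle_\xi$. The function $\phi$ is smooth with bounded gradient, and $\langle\xi u\rangle_\xi=\sqrt t\,\nabla\phi$. Since $1,\xi_1,\dots,\xi_n$ are orthonormal,

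$$\langle u^2\rangle_\xi=\phi^2+t|\nabla\phi|^2+d_u(x).$$

Here $d_u(x)\ge0$ is the mean-square distance of $\xi\mapsto u(x+\sqrt t\,\xi)$ from the affine functions. By Eq. (5),

$$\begin{aligned}\langle(x_j-u)^2\rangle&=\|x_j-\phi\|^2+t\|\Lambda^{1/2}\phi\|^2+\langle d_u\rangle\\ &\ge\Big(x_j,\frac{t\Lambda}{1+t\Lambda}\,x_j\Big)+\langle d_u\rangle .\end{aligned}\tag{6}$$

In the second line we minimized over all vectors $\phi$ of the Hilbert space; the minimizer is $(1+t\Lambda)^{-1}x_j$.

The quadratic form $\langle d_u\rangle$ lies between $0$ and $\langle u^2\rangle$. The inequality therefore extends by continuity to all $u\in L^2(\mu_t)$, including the conditional mean of $x_j$ given $y$. Summing over $j$, the least mean-square error $M(t)$ in estimating $x$ obeys

$$M(t)\ge n\int\frac{t}{1+t\lambda}\,g\,d\omega.\tag{7}$$

Finally, for any distribution with finite second moment, de Bruijn's identity in the form of Guo *et al.* [16] states that

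$$\frac{d}{dt}h(\mu_t)=\frac n{2t}-\frac{M(t)}{2t^2}.$$

By Eq. (7) this is at most $\frac n2\int g\,\lambda/(1+t\lambda)\,d\omega$. Hence the finite function

$$\Delta(t)=h(\mu_t)-\frac n2\int g\,\ln\!\big[2\pi e\,(t+1/\lambda)\big]\,d\omega$$

is nonincreasing. Because $h(\mu_t)\ge\frac n2\ln(2\pi et)$ and $\int g/\lambda<\infty$, its limit as $t\to\infty$ is nonnegative.

As $t\to0$, the second term of $\Delta$ converges monotonically to $\Sigma[g]$. Also $\limsup h(\mu_t)\le h(\mu)$, because entropy is upper semicontinuous under weak convergence with convergent second moments. Thus $h(\mu)-\Sigma[g]\ge\Delta(t)\ge0$, which is Eq. (4).

For a harmonic solid, equality follows from the normal modes. Conversely, $h(\mu)=\Sigma[g]$ forces $\Delta\equiv0$, so Eq. (7) is an equality for some $t$. Then $\langle d_u\rangle=0$ in Eq. (6) for every $j$, and the conditional mean of $x$ is affine in $y$. That mean equals $y+t\nabla\ln\mu_t(y)$, so $\mu_t$ is Gaussian. Dividing characteristic functions shows that $\mu$ is Gaussian too. ∎

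The expansion of $\langle u^2\rangle_\xi$ is the classical variance bound of Cacoullos [17], and Eq. (7) belongs to the family of Bayesian Cramér–Rao bounds [18]. Klartag & Putterman [19] study the same smoothing by spectral methods for log-concave measures. The new step is to connect the estimation error to the measurable spectrum through Eq. (5), which requires no convexity.

For classical nuclei, adding the momentum entropy gives the thermodynamic inequality

$$S\;\ge\;nk_B\int g(\omega)\,\big[1-\ln\beta\hbar\omega\big]\,d\omega .\tag{8}$$

Applied to the full spectrum, the familiar harmonic formula can therefore never overestimate the entropy. Since harmonic solids attain it, no larger bound in terms of $g$ alone is valid on their spectra. Jensen's inequality reduces it to Stam's bound.

The first inequality in Eq. (4) remains useful when atoms diffuse. For identical atoms of mass $m$, let $\nu$ be the ideal-gas distribution in the same container. Let $\ell^2$ be the least mean-square displacement per atom that transports $\mu$ to $\nu$, and write $D(\mu\|\nu)=\int\mu\ln(\mu/\nu)$ for the relative entropy. Convexity of $D$ gives $D(\mu_t\|\nu_t)\le Nm\ell^2/2t$, while $\nu_t\le e^{-h(\nu)}$ everywhere. The excess entropy per atom thus satisfies

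$$\frac{h(\mu)-h(\nu)}N\ge-\frac{m\ell^2}{2t}-\frac32\int g\,\ln(1+t\lambda)\,d\omega\qquad(t>0),$$

a spectral refinement of bounds of Otto–Villani type [20].

We now turn to validation. A preparation procedure produces an ensemble of networks, which we describe by finitely many disjoint cells $\Omega_\alpha$. The material is $\mu=\sum w_\alpha\mu_\alpha$, where each $\mu_\alpha$ meets the conditions of Theorem 1 and the weights are arbitrary. Its VDOS is $g=\sum w_\alpha g_\alpha$, and its configurational entropy is $S_c=-\sum w_\alpha\ln w_\alpha$.

The model has the same atoms and the same cells, with

$$\pi=\sum_\alpha w'_\alpha\pi_\alpha,\qquad \pi_\alpha=e^{-W}/Z_\alpha\ \text{ on }\Omega_\alpha,\qquad w'_\alpha=Z_\alpha^\theta/\Xi,\qquad 0<\theta\le1 .$$

Here $Z_\alpha$ and $\Xi$ are normalizations, and $k_BT\,W$ is the model potential, assumed integrable in both ensembles. The value $\theta=1$ describes equilibrium models, including potentials refined against diffraction data. The value $\theta=T/T_f$ describes a glass quenched at fictive temperature $T_f$ [21]. Let $g'$ and $S_c'$ be the classical VDOS and the configurational entropy of the model, and put

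$$\delta=\sum_\alpha w'_\alpha h(\pi_\alpha)-\Sigma[g'] .$$

By Theorem 1, $\delta\ge0$. It involves no experimental data.

**Theorem 2.** *Whatever the forces in the material,*

$$D(\mu\|\pi)\le B=\big(\langle W\rangle_\mu-\langle W\rangle_\pi\big)+\big(\Sigma[g']-\Sigma[g]\big)+\frac{S_c'-S_c}{\theta}+\delta .\tag{9}$$

*For the single cell $\mathbb R^n$ and a harmonic material, $D=B$ for every model.*

*Proof.* By definition,

$$D(\mu_\alpha\|\pi_\alpha)=\langle W\rangle_{\mu_\alpha}+\ln Z_\alpha-h(\mu_\alpha),$$

$$D(w\|w')=-S_c-\theta\sum_\alpha w_\alpha\ln Z_\alpha+\ln\Xi .$$

The cell partition functions cancel in the combination

$$\sum_\alpha w_\alpha D(\mu_\alpha\|\pi_\alpha)+\frac{D(w\|w')}\theta=\langle W\rangle_\mu-\sum_\alpha w_\alpha h(\mu_\alpha)+\frac{\ln\Xi-S_c}\theta .\tag{10}$$

The cells are disjoint and $\theta\le1$, so the left side is at least $D(\mu\|\pi)$. Theorem 1 and the linearity of $\Sigma$ give $\sum w_\alpha h(\mu_\alpha)\ge\Sigma[g]$. Setting $\mu=\pi$ in Eq. (10) gives

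$$\theta^{-1}\ln\Xi=-\langle W\rangle_\pi+\Sigma[g']+\delta+\theta^{-1}S_c' .$$

Substitution proves Eq. (9). For one cell the only inequality used is Theorem 1, which is exact for a harmonic material. ∎

The use of relative entropy to measure model error follows Shell [22]. The obstacle to using it against experiment is the unknown entropy of the material, whose vibrational part Theorem 1 now bounds.

For pair potentials $U_{AB}$ between species $A$ and $B$, the first term of Eq. (9) is

$$\beta\sum_{A\le B}\int U_{AB}(r)\,d\big[n_{AB}(r)-n'_{AB}(r)\big].$$

Here $n_{AB}(r)$ is the mean number of such pairs closer than $r$, so this term is fixed by the partial RDFs. A $k$-body model requires correlation functions up to order $k$, while the material may still have forces of any order.

The second term needs one number from the spectrum. For a classical material it equals $n\ln(\bar\omega/\bar\omega')$, where $\ln\bar\omega=\int g\ln\omega\,d\omega$. For the Si–H modes, which are far from classical at room temperature, one uses the quantum $\lambda$ in $\Sigma[g]$. Since $\lambda$ increases with $\omega$, placing unresolved spectral weight at the upper edge of its frequency interval keeps the bound valid.

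For one cell, a classical material and equal RDFs, Eq. (9) becomes

$$D(\mu\|\pi)\le n\ln(\bar\omega/\bar\omega')+\delta .\tag{11}$$

Structure that the RDF cannot see must therefore raise the geometric mean frequency, as soon as its relative entropy exceeds $\delta$. When both systems are harmonic, this reduces to the maximum-determinant principle of Dempster [23].

The term $\delta$ is of second order in the anharmonicity of the model, uniformly in system size. To see this, take the cell $\mathbb R^n$ with Newtonian dynamics, and suppose that $(1-\epsilon)K\le\nabla^2W\le(1+\epsilon)K$ with $\epsilon<1$. The fixed positive matrix $K$ may have arbitrarily soft modes. Then

$$0\le\delta\le-\frac n2\ln(1-\epsilon^2).\tag{12}$$

Indeed, let $C$ be the position covariance, so that $h(\pi)\le\frac12\ln\det(2\pi eC)$. Let

$$J_{jk}=(\Lambda x_j,\Lambda x_k)=\langle\partial_jW\,\partial_kW\rangle=\langle\partial_j\partial_kW\rangle .$$

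Jensen's inequality along each principal axis of $J$ gives $\Sigma[g']\ge\frac12\ln\det(2\pi eJ^{-1})$. Hence $\delta\le\frac12\ln\det(CJ)$.

Now write $\nabla^2W=K^{1/2}(1+A)K^{1/2}$, with $\|A\|\le\epsilon$. The Brascamp–Lieb inequality [24] states that $C\le\langle(\nabla^2W)^{-1}\rangle$. Since $(1+A)^{-1}\le(1-A)/(1-\epsilon^2)$, we obtain

$$\det(CJ)\le\frac{\det(1-\langle A\rangle^2)}{(1-\epsilon^2)^n}\le(1-\epsilon^2)^{-n},$$

which proves Eq. (12). For example, $\epsilon=0.1$ and agreement of $\bar\omega$ to 1% in Eq. (11) give $D<0.05$ per atom.

Equation (9) also controls properties that were never measured. Let $O$ be a function of the positions, such as the number of dihydrides, of five-membered rings, or of electronic states in the gap. Nonnegativity of the relative entropy between $\mu$ and the normalized density proportional to $\pi e^{\kappa O}$ gives, for all real $\kappa$,

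$$\kappa\big(\langle O\rangle_\mu-\langle O\rangle_\pi\big)\le B+\ln\big\langle e^{\kappa(O-\langle O\rangle_\pi)}\big\rangle_\pi .$$

The last term involves only the model. If it is at most $N\sigma^2\kappa^2/2$, optimizing over $\kappa$ yields

$$\frac{|\langle O\rangle_\mu-\langle O\rangle_\pi|}{N}\le\sigma\sqrt{\frac{2B}{N}} .\tag{13}$$

An *ab initio* simulation has no potential of low order, but it can be tested in the same way. One applies Eq. (13) to the simulation and to the material, against a common pair or three-body reference $W$, and adds the two errors.

Two exact examples show why both the spectral and the configurational terms are needed. In each, $N$ hydrogen atoms move on a rigid host and are grouped into blocks of $k+1$, for any $k\ge2$.

In the first example, the model binds the atoms by identical independent springs, so $\delta=0$. Let $z_i$ be the displacement of atom $i$ along a fixed axis, in units of its thermal amplitude. The material is the canonical state of the potential $-k_BT\ln\mu$, where

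$$\mu=\pi\prod_{\rm blocks}\Big(1+\tfrac12\prod_{i\in\rm block}\sin z_i\Big).$$

Integrating out any atom removes the factor of its block. All static correlation functions up to order $k$ therefore agree with those of the model, although $D=cN$ for some $c>0$ depending only on $k$. Equation (11) forces $\bar\omega/\bar\omega'\ge e^{c/3}$. This is an exact counterpart of the observation in Ref. [1], for correlations of any fixed order.

In the second example, each atom is confined to one of two disjoint wells that are translates of each other, labelled $s_i=\pm1$. The model populates all patterns of labels equally. The material has the same forces, but populates equally only the patterns with $\prod s_i=1$ in every block. Any $k$ labels are still independent and uniform, so the trajectories of any $k$ atoms have the same joint law in both systems. The RDF, the VDOS and the dynamic structure factor coincide. Nevertheless, the block product has mean 1 in the material and 0 in the model, and

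$$D=\frac{N\ln2}{k+1}=S_c'-S_c .$$

The protocol of Ref. [1] is thus incomplete for a glass, and the missing amount here is exactly the third term of Eq. (9). If $S_c$ is not known, setting it to zero gives a weaker bound that is still valid.

In conclusion, the vibrational spectrum supplies the lower entropy bound that diffraction lacks. Together with the RDF and the configurational entropy, it bounds the error of a structural model with no knowledge of the true forces. The bound is attained by harmonic materials, and its residual term $\delta$ limits the resolution for strongly anharmonic models. It concerns averages over positions, not migration rates. It also requires the mass-weighted VDOS, so infrared or neutron intensities must first be corrected for their coupling factors. For quantum nuclei we have bounded the position entropy, which is what validation needs; whether the Bose formula similarly bounds the von Neumann entropy is left open.
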